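# A record law for anomalous diffusion in random dynamical systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a periodic map of the line be redrawn at every time step, so that it sometimes spreads particles and sometimes traps them. How far does an ensemble travel? We prove that, for almost every noise sequence, the mean square displacement is asymptotically a positive constant times the record value of the accumulated logarithmic slope at the fixed point. This holds for discrete and continuous noise, and for piecewise linear as well as a class of nonlinear maps. At zero Lyapunov exponent it yields subdiffusion, ageing, the limit law describing the breaking of self-averaging, and a universal crossover function. For the maps of Sato and Klages we determine exactly which independent, identically distributed slopes give their conjectured $t^{1/2}$ law, and we solve their original model in closed form.

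---

Transport is called subdiffusive if the mean square displacement (MSD) grows like $t^\alpha$ with $\alpha<1$. A standard description is the continuous time random walk (CTRW), in which jumps are separated by waiting times of infinite mean [1]. It predicts ageing [2] and a non-Gaussian scaling limit called fractional kinetics [3]. These predictions rest on assumed statistics of jumps and waiting times. Deriving them from an equation of motion is harder, because successive jumps are then correlated.

Sato and Klages [4] found a simple dynamical source of subdiffusion: random switching between a diffusive map and a trapping one. At zero Lyapunov exponent their simulations gave $\alpha=1/2$, and an MSD that stays random if all particles feel the same noise. From three noise distributions they conjectured that the scenario holds for generic noise. Later analytical work has concerned related dynamics within a single cell [5–9]. To our knowledge, the law for the displacement has not been proved even for the original model, and its amplitude and range of validity have remained open. In this Letter we settle these questions by proving a stronger law that holds for individual noise sequences. All proofs are in the Supplement.

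Let $I=[-\frac12,\frac12)$. Let $f_1,f_2,\dots$ be independent copies of a random odd $C^2$ function $f$ on $[-\frac12,\frac12]$ with $f'>0$ and $|f''|\le\Gamma f'$, where $\Gamma$ is a constant. The equation of motion is
$$x_t=\hat f_t(x_{t-1}),\qquad \hat f(n+u)=n+f(u)\quad(n\in\mathbb Z,\ u\in I),\tag{1}$$
with $x_0$ uniform on $[0,1)$. The piecewise linear maps of Ref. [4] are the case $f(u)=au$. In general we put $a_t=f_t'(0)$ and
$$S_t=\sum_{j=1}^t\ln a_j,\qquad \Lambda_t=\max_{0\le j\le t}S_j,\qquad Q_t=\langle(x_t-x_0)^2\rangle .$$
Brackets average over $x_0$, and $\mathbb E$ averages over the noise. Thus $Q_t$ is the MSD for *common noise*, shared by all particles, and $\mathbb EQ_t$ is the MSD for *uncommon noise*. The Lyapunov exponent at the fixed points is $\lambda=\mathbb E\ln a$. We write $\simeq$ if a ratio tends to one.

We begin with the original model, where $a=1/2$ with probability $p$ and $a=4$ otherwise. Section 6 of the Supplement shows that, for every sequence of these two slopes,
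$$\langle\lfloor x_t\rfloor^2\rangle=\tfrac12\,\#\{1\le j\le t:\ a_j=4,\ S_{j-1}=\Lambda_{j-1}\}.\tag{2}$$
Averaging gives, for $0\le p<1$,
$$\mathbb E\langle\lfloor x_t\rfloor^2\rangle\simeq
\begin{cases}
\dfrac{1-p}{4}\Big(3-\sqrt{\dfrac{1+3p}{1-p}}\Big)\,t,&p<2/3,\\[2mm]
\dfrac{t^{1/2}}{3\sqrt\pi},&p=2/3,\\[2mm]
\dfrac{1-p}{2(3p-2)},&p>2/3 .
\end{cases}\tag{3}$$
Equation (2) says that the ensemble spreads only when $S_t$ breaks its record. The identity depends on the slopes being powers of two, but the principle behind it does not. We assume:

**(A)** $\mathbb Ea^2<\infty$, $\ \mathbb P(a>2)>0$ and $\lambda\ge0$.

**(B)** At least one of the following holds.

- **(B1)** $\Gamma\le\Gamma_0$, where $\Gamma_0>0$ depends only on the law of $a$ and is given in Sec. 1.
- **(B2)** Almost surely $f'\ge f'(0)$ on $I$, and $\mathbb P(f(r)<r)>0$ for each $r\in(0,\frac12]$.

Condition (B1) covers all piecewise linear maps of Ref. [4] and their weak nonlinear perturbations. Condition (B2) allows strong nonlinearity, for example $f(u)=a(u+cu^3)$ with $c\ge0$ and $\mathbb P(a(1+c/4)<1)>0$. The noise need not be bounded or have a density, and no Markov partition is required.

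**Theorem 1 (record law).** *Under (A) and (B) there is a constant $\kappa\in(0,\infty)$ such that*
$$Q_t\simeq\kappa\Lambda_t\quad\text{almost surely},\qquad \mathbb E|Q_t-\kappa\Lambda_t|=o(\mathbb E\Lambda_t).\tag{4}$$
*For almost every noise sequence, $x_t/\sqrt{\kappa\Lambda_t}$ converges in law to a standard Gaussian.*

The constant is given by the exponentially convergent series (S10). For the original model at $p=2/3$ it equals $1/(6\ln2)$. The record law reduces the MSD to the maximum of an ordinary random walk, and so determines the critical behaviour. Below, $Z$ and $\tilde Z$ are independent standard Brownian motions and $\Phi$ is the standard normal distribution function.

**Theorem 2 (critical dynamics).** *Assume (A), (B), $\lambda=0$ and $v^2=\mathbb E\ln^2a<\infty$. Put $K=\kappa v\sqrt{2/\pi}$.*

1. *$\mathbb EQ_t\simeq Kt^{1/2}$, and $Q_t/\mathbb EQ_t$ converges in law to $\sqrt{\pi/2}\,|Z(1)|$.*
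2. *As $t+t_a\to\infty$,*
$$\mathbb E\langle(x_{t+t_a}-x_{t_a})^2\rangle=K\big[(t+t_a)^{1/2}-t_a^{1/2}\big]+o\big((t+t_a)^{1/2}\big).$$
3. *For uncommon noise, $(t^{-1/4}x_{\lfloor tw\rfloor})_{w\ge0}$ converges in law in Skorokhod space to the fractional kinetics process $\sqrt{\kappa v}\,Z(\max_{y\le w}\tilde Z(y))$.*
4. *Let noise laws $\mathbb P_n$, with the same $\Gamma$, converge to $\mathbb P$ in total variation, with $a^2+\ln^2a$ uniformly integrable. Let $\lambda_n=\mathbb E_n\ln a$. If $t_n\to\infty$ and $\lambda_n\sqrt{t_n}/v\to z\in\mathbb R$, then*
$$\mathbb E_nQ_{t_n}\simeq\kappa v\sqrt{t_n}\,\Psi(z),\qquad \Psi(z)=z\Phi(z)+\Phi'(z)+\frac{\Phi(z)-1/2}{z},\tag{5}$$
*where $\Psi(0)=\sqrt{2/\pi}$.*

For common noise the ensemble is therefore Gaussian, with a variance that remains random. The non-Gaussian profile for uncommon noise arises from averaging over this variance. Equation (5) describes both sides of the transition: $\Psi(z)\simeq z$ for $z\to\infty$ corresponds to normal diffusion, and $\Psi(z)\simeq1/(2|z|)$ for $z\to-\infty$ to localization. The subdiffusive transients thus last for times of order $v^2/\lambda^2$. The theorem applies to the dichotomic, uniform and log-normal families for which Ref. [4] observed the transition.

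We now explain where the record law comes from. Follow the image of the whole cell $I$ until it first overflows $I$. Up to that time no particle changes its unit interval, and the maps compose to a single smooth branch. Cutting the noise at successive overflows produces independent, identically distributed branches. We show that these expand on average, even at $\lambda=0$, and generate normal diffusion. The number of overflows is in turn asymptotically proportional to $\Lambda_t$. Overflow times depend only on the noise, which also explains the synchronization of jumps seen in Ref. [4].

Describing the logarithmic distance from a fixed point by a random walk is the classical approach to on-off intermittency [10], and CTRW theory was applied to on-off diffusion in Ref. [11]. For Pelikan's map [12] and two other examples with Markov partitions, Hata and Yano [5] proved a half-normal limit law for occupation times. This is the closest rigorous precursor of the first part of Theorem 2. Other work treats arcsine laws [6], correlation decay [7], two-point motion [8] and infinite invariant measures [9]. Sampling at ladder times is known from critical random affine recursions [13]. Limit theorems for maps that expand on average are also well developed [14,15]. We adapt their tools, but prove the required estimates directly, since our branches are unbounded and are evaluated at random times.

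How general is the exponent $1/2$? For piecewise linear maps the answer is complete.

**Theorem 3 (classification).** *Let $f(u)=au$, where $a>0$ has an arbitrary law. Then $\mathbb EQ_t/t^{1/2}$ has a finite positive limit if and only if*
$$\mathbb P(a>2)>0,\qquad \mathbb Ea^2<\infty,\qquad \mathbb E\ln a=0,\qquad \mathbb E\ln^2a<\infty.\tag{6}$$
*Under the first two conditions, $\mathbb EQ_t$ is bounded for $\lambda<0$, and $\mathbb EQ_t\simeq\kappa\lambda t$ for $\lambda>0$. If instead $\lambda=0$ and $\mathbb P(\ln a<-y)\simeq cy^{-1/\alpha}$ with $c>0$ and $\frac12<\alpha<1$, then $\mathbb EQ_t\simeq K't^\alpha$ with $0<K'<\infty$.*

In summary, the spreading of an ensemble in these random maps is governed by the record of the logarithmic slope. This proves the conjecture of Ref. [4] for independent slopes, under conditions that are necessary and sufficient, and extends it to nonlinear maps. Rare strong contractions produce every exponent between $1/2$ and $1$. Our proofs need monotone branches and, apart from Eq. (2), independent noise. The climbing sine map of Ref. [4], which has critical points, and general correlated noise remain open.

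---

# Supplemental Material

Sections 1–4 assume (A) and (B). The letter $C$ denotes finite constants that may change from line to line.

## 1. Construction of the overflow map

For $r_0=r\in(0,\frac12]$ define
$$r_t=f_t(r_{t-1}),\qquad \tau=\min\{t:r_t>\tfrac12\},\qquad W=\sum_{t<\tau}r_t,\qquad B=2r_\tau .$$
For $t\le\tau$ the branch $f_t\circ\dots\circ f_1$ maps $[0,r]$ onto $[0,r_t]$. By the chain rule, the logarithm of its derivative has variation at most $\Gamma W$ on $[0,r]$. Comparing its slope at $0$ with its mean slope gives
$$|S_t-\ln(r_t/r)|\le\Gamma W\qquad(t\le\tau).\tag{S1}$$
Unless stated otherwise we take $r=\frac12$. The *overflow map* is $G=f_\tau\circ\dots\circ f_1$. With $\beta=\min G'$, the same comparison gives
$$\operatorname{var}_I\ln G'\le2\Gamma W,\qquad Be^{-\Gamma W}\le\beta\le B,\qquad B>1.\tag{S2}$$

We next specify $\Gamma_0$. Since $a\ge1+\ln a$, strictly for $a\ne1$, we have $\mathbb Ea>1$. Hence there are $L>1$ and $c,\Gamma_1>0$ with
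$$\mathbb E\min(ae^{-\Gamma_1/2},L)\ge1+c,\qquad \mathbb P(ae^{-\Gamma_1/2}>2)\ge c.$$
Set $\Gamma_0=\min(\Gamma_1,\,c^2\ln2/L)$. The minimal slope $b=\min f'$ is at least $ae^{-\Gamma/2}$, and it equals $a$ under (B2). In both cases of (B), therefore,
$$\mathbb E\min(b,L)\ge1+c,\qquad\mathbb P(b>2)\ge c.\tag{S3}$$

**Lemma 1.** *Almost surely $\tau<\infty$. Moreover $\mathbb E[B^2e^{\varepsilon W}]<\infty$ for small $\varepsilon>0$, and $\mathbb E\ln\beta>0$.*

*Proof.* Allow any starting value $r$, and let $\rho_t=\min(r_{t\wedge\tau},L/2)$. On $\{\tau>t\}$ we have $\rho_{t+1}\ge\min(b_{t+1},L)\,r_t$. By (S3), the conditional mean increment of $\rho_t$ is then at least $cr_t$. Summing over $t$ gives
$$\mathbb EW\le w_0:=L/(2c)\quad\text{for every }r.$$
Expanding $W^n$ into sums over ordered times and using the Markov property gives $\mathbb EW^n\le n!\,w_0^n$ (Khasminskii's argument). Thus $W$ has an exponential moment.

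On $\{\tau=\infty\}$, Eq. (S1) bounds $S_t$ from above. A nonzero random walk with nonnegative mean is almost surely unbounded above, so $\tau<\infty$.

On $\{\tau=t+1\}$ we have $W=r_0+\dots+r_t$ and $B^2\le4e^\Gamma a_{t+1}^2r_t^2\le2e^\Gamma a_{t+1}^2r_t$. Enlarge this event to $\{\tau>t\}$, which is independent of $a_{t+1}$, and sum over $t$. For all $M\ge0$ this yields
$$\mathbb E[B^2e^{\varepsilon W};\tau<\infty,\ B>M]\le2e^\Gamma\,\mathbb E[a^2;a>Me^{-\Gamma/2}]\ \mathbb E[We^{\varepsilon W}].\tag{S4}$$

It remains to prove expansion. Under (B1), the event $b_1>2$ implies $\tau=1$ and $B>2$. Hence (S2) and (S3) give $\mathbb E\ln\beta\ge c\ln2-\Gamma w_0>0$.

Under (B2) we have $\ln\beta=S_\tau$. Let $V(r)$ be the mean of $S_\tau$ for starting value $r$. By (S1), $S_{t\wedge\tau}$ is bounded above by the integrable variable $\ln(r_\tau/r)+\Gamma W$. Also $\mathbb ES_{t\wedge\tau}=\lambda\mathbb E(t\wedge\tau)\ge0$. The reverse Fatou lemma gives $V\ge0$. Again by (S1), $V(r)\ge\ln(1/2r)-\Gamma w_0\ge1$ for all $r$ up to some $r_*>0$. The Markov property now gives, for every $t$,
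$$V(\tfrac12)=\mathbb ES_{t\wedge\tau}+\mathbb E[V(r_t);\tau>t]\ge\mathbb P(\tau>t,\ r_t\le r_*).$$
Let $\underline r$ be the infimum of the $y$ for which $\mathbb P(\tau>t,\ r_t\le y)>0$ for some $t$. By (B2), $\underline r<\frac12$. If $\underline r>0$, then (B2) and continuity give $\mathbb P(f(\underline r+\delta)<\underline r-\delta)>0$ for some small $\delta>0$. Since $f$ is increasing, this contradicts the definition of $\underline r$. Thus $\underline r=0$ and $V(\frac12)>0$. ∎

Restarting with $r=\frac12$ after each overflow cuts the noise into independent, identically distributed *blocks*, with data $(\tau_k,G_k,W_k,B_k,\beta_k)$. Let $T_k=\tau_1+\dots+\tau_k$ and $N_t=\max\{k:T_k\le t\}$. Between overflows, a particle stays on the same side of one integer and within distance $\frac12$ of it. Therefore
$$x_{T_k}=\hat G_k(x_{T_{k-1}}),\qquad |x_t-x_{T_{N_t}}|\le\tfrac12.\tag{S5}$$

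## 2. Loss of memory for the overflow maps

For a function $\varphi$ on $I$, let $\|\varphi\|$ be the essential total variation of its extension by zero to $\mathbb R$. Then $\|\varphi\|_1\le\|\varphi\|_\infty\le\frac12\|\varphi\|$. We use the elementary bounds
$$\|\varphi\psi\|\le\|\varphi\|\big(\sup|\psi|+\tfrac12\operatorname{var}\psi\big),\qquad
\|\varphi1_J\|\le2\operatorname{var}_{J^\circ}\varphi+\frac2{|J|}\int_J|\varphi|.\tag{S6}$$
In the first, supremum and variation refer to an interval supporting $\varphi$. In the second, $J$ is any interval.

Define an ordinary and a signed transfer operator by
$$P_k^\pm\varphi(y)=\sum_{n\in\mathbb Z:\ y+n\in G_k(I)}(\pm1)^n\,\frac{\varphi}{G_k'}\big(G_k^{-1}(y+n)\big),\qquad y\in I.$$
Neither increases the $L^1$ norm. Write $P^\pm_{i,k}=P^\pm_k\cdots P_i^\pm$, with empty products equal to the identity. Call $\varphi$ *admissible* for $P^+$ if $\int\varphi=0$. Every $\varphi$ is admissible for $P^-$. The signed operator will serve to show that $\kappa>0$.

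Put $\Theta_k=3e^{2\Gamma W_k}$. By Lemma 1 and (S2), we can fix $s\in(0,1]$ so small that
$$\mathbb E\beta^{-s}<1,\qquad\mathbb E[B^2\Theta^{2s}]<\infty.\tag{S7}$$

**Lemma 2.** *We have $\|P_k^\pm\varphi\|\le\Theta_k\|\varphi\|$. There is $\theta<1$ such that all admissible real $\varphi$ satisfy*
$$\mathbb E\|P^\pm_{1,n}\varphi\|^s\le C\theta^n\|\varphi\|^s.$$

*Proof. Step 1: variation.* By (S2) and (S6), the function $(\varphi/G')\circ G^{-1}$ has variation at most $\beta^{-1}(1+\Gamma W)\|\varphi\|$ on $\mathbb R$. Cutting it into unit cells by (S6) proves the first claim.

For $m$ blocks, split $I$ into finitely many intervals on each of which the sequence of visited cells is constant. Refine this partition until the reciprocal slope of the composition has variation at most $(\beta_1\cdots\beta_m)^{-1}$ on each interval. Applying (S6) to each piece gives an inequality of Lasota–Yorke type [14],
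$$\|P^\pm_{1,m}\varphi\|\le3(\beta_1\cdots\beta_m)^{-1}\|\varphi\|+X\|\varphi\|_1.$$
Here $X<\infty$ is random and does not depend on $\varphi$. Choose first $m$ and then $X_0\ge1$ so that
$$3^s(\mathbb E\beta^{-s})^m+\mathbb E[(\Theta_1\cdots\Theta_m)^s;X>X_0]<\tfrac12.\tag{S8}$$
Use the Lasota–Yorke inequality on $\{X\le X_0\}$ and the first claim elsewhere. Take $s$-th powers and iterate, using independence. With $c_1=2X_0^s$ we obtain
$$\mathbb E\|P^\pm_{1,jm}\varphi\|^s\le2^{-j}\|\varphi\|^s+c_1\|\varphi\|_1^s.\tag{S9}$$

*Step 2: cancellation.* By (S3), there are $\delta\in(0,2]$ and $L_1<\infty$ such that a block is *good*, meaning $2+\delta\le G'\le L_1$, with probability $p_0>0$. Let $R=(4c_1)^{1/s}$. Suppose that $\varphi$ is admissible, $\|\varphi\|_1=1$ and $\|\varphi\|\le R$.

Let $g$ be the positive or negative part of $\varphi$, and suppose $\int g\ge\frac12$. Divide $I$ into $\lceil4R\rceil$ equal intervals. The lower Riemann sum of $g$ is at least $\frac14$, so $g\ge\frac14$ on one of them, say $J$.

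Any interval of length $y$ contains a subinterval of length at least $\frac12\min(y,1)$ lying in one cell. A good block maps it onto an interval of length at least $(1+\delta/2)\min(y,1)$. Consequently there is $\ell=\ell(R,\delta)$ such that any $\ell$ good blocks map some subinterval of $J$ smoothly onto an interval of length at least $1+\delta/2$. On this image, the corresponding term in $P^\pm_{1,\ell}\varphi$ has modulus at least $L_1^{-\ell}/4$.

For $P^+$, both parts of $\varphi$ have mass $\frac12$, and their terms overlap on all of $I$. For $P^-$, at least one part has mass at least $\frac12$. Its image contains both $y$ and $y+1$ for an interval of $y$ of length $\delta/2$, and these two terms have opposite signs. In either case $\ell$ good blocks give
$$\|P^\pm_{1,\ell}\varphi\|_1\le1-\eta,\qquad\eta=\delta L_1^{-\ell}/4.$$

*Step 3: contraction.* We combine the estimates by a weighted norm, following the idea of Ref. [16]. Fix a multiple $n_0\ge\ell$ of $m$. Write $x=\|\varphi\|^s$ and $y=\|\varphi\|_1^s\le x$, and let primes denote values after $n_0$ blocks. Put
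$$\eta_1=p_0^\ell\,[1-(1-\eta)^s],\qquad\gamma=\eta_1/(2c_1),\qquad H=y+\gamma x.$$
If $x\le4c_1y$, Step 2 gives $\mathbb Ey'\le(1-\eta_1)y$. Together with (S9), this gives $\mathbb EH'\le(1-\eta_1/2)H$.

If $x>4c_1y$, then (S9) gives $\mathbb Ex'\le\frac34x$, while $y'\le y$. Hence
$$\mathbb EH'\le H-\frac{\gamma x}4\le\Big(1-\frac{\gamma}{4(1+\gamma)}\Big)H.$$
Admissibility is preserved, so we can iterate. The first claim handles the remaining blocks, fewer than $n_0$ in number. ∎

Apply Lemma 2 to a countable dense set and use $L^1$ contractivity. It follows that almost surely
$$\|P^\pm_{1,n}\varphi\|_1\to0\quad\text{simultaneously for all admissible real or complex }\varphi\in L^1.\tag{$*$}$$

## 3. Calculation of the mean square displacement

From now on $P=P^+$. Let $u_j\in I$ be $x_{T_{j-1}}$ modulo one. Its density is $P_{1,j-1}1$. The displacement during block $j$ is $\xi_j(u_j)$, where $\xi_j(u)=G_j(u)-u$. The function $\xi_j$ is odd, with $|\xi_j|\le B_j/2$ and $\|\xi_j\varphi\|\le2B_j\|\varphi\|$.

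Define even functions by $g_{jj}=1$ and $g_{ij}=P_{i+1,j-1}(P_i1-1)$ for $i<j$. Telescoping and Lemma 2 give
$$P_{1,j-1}1=\sum_{i=1}^jg_{ij},\qquad \mathbb E\|g_{ij}\|^s\le C\theta^{j-i}.$$
Expanding the square of the displacement, we find
$$Y_n:=Q_{T_n}=\sum_{1\le i\le j\le k\le n}d_{ijk},\qquad d_{ijk}=(2-\delta_{jk})\int_I\xi_k\,P_{j,k-1}(\xi_jg_{ij}).$$
The useful feature of this expansion is that $d_{ijk}$ depends only on blocks $i,\dots,k$.

The function $\varphi=\xi_jg_{ij}/B_j$ is odd, hence admissible, and $\|\varphi\|_1\le1$. Since $y\le y^s$ on $[0,1]$,
$$|d_{ijk}|\le B_jB_k\min\big(1,\|P_{j,k-1}\varphi\|^s\big).$$
For $k>j$, average successively over block $k$, over blocks $j+1,\dots,k-1$ using Lemma 2, over block $j$ using (S7), and over the earlier blocks. For $k=j$, use $\mathbb EB^2<\infty$. In both cases $\mathbb E|d_{ijk}|\le C\theta^{k-i}$. We can therefore define
$$\sigma^2=\sum_{1\le j\le k}\mathbb Ed_{1jk},\qquad\mu=\mathbb E\ln G'(0)\ge\mathbb E\ln\beta>0,\qquad\kappa=\sigma^2/\mu.\tag{S10}$$

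**Lemma 3.** *Almost surely $Q_t/N_t\to\sigma^2$ and $\Lambda_t/N_t\to\mu$. For each $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $t$,*
$$\mathbb E|Q_t-\sigma^2N_t|+\mathbb E|\Lambda_t-\mu N_t|\le\varepsilon\,\mathbb EN_t+C_\varepsilon.\tag{S11}$$

*Proof.* Let $d'_{ijk}=d_{ijk}$ if $k-i\le M$ and $|d_{ijk}|\le M$, and let $d'_{ijk}=0$ otherwise. Put
$$e_i=\sum_{j,k}d'_{ijk},\qquad D_i=\sum_{j,k}|d_{ijk}-d'_{ijk}|.$$
Choose $M$ so that $\mathbb ED_1\le\varepsilon$. Then
$$|Y_n-\sigma^2n|\le\sum_{i=1}^nD_i+2\varepsilon n+C_M+\sup_{l\ge0}\Big(\Big|\sum_{i=1}^l(e_i-\mathbb Ee_i)\Big|-\varepsilon l\Big),$$
where $C_M$ bounds the truncated terms with $i\le n<k$.

The $e_i$ are bounded and $M$-dependent. Hoeffding's inequality on residue classes modulo $M+1$ shows that the mean of the supremum is bounded in terms of $M$ and $\varepsilon$ only. The ergodic theorem for $(D_i)$, followed by $\varepsilon\to0$, gives $Y_n/n\to\sigma^2$ almost surely.

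Let $\nu=N_t+1\le t+1$. The event $\{\nu\ge i\}=\{T_{i-1}\le t\}$ depends only on blocks before $i$, so it is independent of $D_i$. Thus $\mathbb E\sum_{i\le\nu}D_i\le\varepsilon\mathbb E\nu$, and
$$\mathbb E\max_{n\le\nu}|Y_n-\sigma^2n|\le3\varepsilon\,\mathbb E\nu+C_\varepsilon.$$
By (S5), $|Q_t-Y_{N_t}|\le Y_{N_t}^{1/2}+\frac14$. Since $N_t\to\infty$ and $\varepsilon$ is arbitrary, the claims about $Q_t$ follow.

The same truncation argument applies to $S_{T_n}=\sum_{k\le n}\ln G_k'(0)$, whose terms are independent and integrable with mean $\mu$. By (S1) and $\mu>0$,
$$|\Lambda_t-\mu N_t|\le\max_{n\le N_t}|S_{T_n}-\mu n|+\Gamma\max_{k\le\nu}W_k.$$
Finally, $\max_{k\le\nu}W_k\le M+\sum_{k\le\nu}W_k1_{\{W_k>M\}}$, and this sum is treated like $\sum D_i$. ∎

Lemma 3 gives Eq. (4) once we know that $\sigma^2>0$.

## 4. Gaussian spreading for common noise

*Stationary dynamics.* Extend the blocks to a two-sided independent sequence $\omega$. The series $h_j=\sum_{i\le j}g_{ij}$ converges almost surely in variation norm. Its sum is an even probability density depending only on blocks before $j$. It satisfies $P_jh_j=h_{j+1}$ and $\mathbb E\|h_j\|^s<\infty$.

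Given $\omega$, draw $u_1$ from $h_1$, and write $\mathbf E$ for the joint expectation. The map $(\omega,u_1)\mapsto(\text{shifted }\omega,u_2)$ preserves this measure.

It is also ergodic. Let an invariant set have fibre $E_\omega$ of mass $q(\omega)$. By invariance, $P_{1,n}[(1_{E_\omega}-q)h_1]$ has $L^1$ norm $2q(1-q)$ for all $n$. Hence $q\in\{0,1\}$ by $(*)$. As $q$ is shift invariant, it is constant.

*Martingale approximation.* We follow Gordin [17]. Let $U$ be composition with this map, $U^*$ its adjoint, and $\xi=\xi_1(u_1)$. The $\sigma$-fields $\mathcal F_j=\sigma(\omega,u_j)$ decrease, and
$$\mathbf E[\xi\,|\,\mathcal F_{n+1}]=\frac{P_{1,n}(\xi_1h_1)}{h_{n+1}}(u_{n+1}).$$
This variable is bounded by $B_1/2$. Estimating as in Sec. 3,
$$\|U^{*n}\xi\|_{L^2}^2\le\mathbb E\big[B_1^2\,\|P_{1,n}(\xi_1h_1/B_1)\|^s\big]\le C\theta^n.$$
Thus $\chi=\sum_{n\ge1}U^{*n}\xi$ belongs to $L^2$, and
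$$\xi=\psi+U\chi-\chi\quad\text{with}\quad U^*\psi=0.\tag{S12}$$
The $\psi_j=U^{j-1}\psi$ are reverse martingale differences for $(\mathcal F_j)$. They remain so conditionally on almost every $\omega$, since each $\mathcal F_j$ contains $\omega$. By orthogonality and shift invariance,
$$\mathbf E\psi^2=\lim_{n\to\infty}\frac1n\mathbf E\Big(\sum_{j=1}^n\xi_j(u_j)\Big)^2=\sum_{i\le1\le k}\mathbb Ed_{i1k}=\sigma^2.$$

*Positivity.* Suppose $\sigma^2=0$, so that $\psi=0$. Write $U^{j-1}\chi=\chi_j(u_j)$ and $\zeta_j(u)=\chi_j(u)-u$. By (S12), the integer $G_j(u_j)-u_{j+1}$ equals $\zeta_{j+1}(u_{j+1})-\zeta_j(u_j)$. Therefore
$$P^-_{1,n}\big(e^{\mathrm i\pi\zeta_1}h_1\big)=e^{\mathrm i\pi\zeta_{n+1}}h_{n+1}.$$
The right side has $L^1$ norm one for every $n$, contradicting $(*)$. Hence $\sigma^2>0$.

*Invariance principle.* We use the martingale functional central limit theorem [18] in the following form. Let $X_{nj}$ be a martingale difference array such that $\max_jX_{nj}^2\to0$ in mean, and $\sum_{j\le nw}X_{nj}^2\to\sigma^2w$ in probability for each $w\in[0,1]$. Then its partial sum process converges in law to $\sigma Z$.

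Condition on $\omega$ and take $X_{nj}=\psi_{n+1-j}/\sqrt n$. The second condition follows from the ergodic theorem. For the first, bound the conditional mean of the maximum by
$$\frac{M^2}n+\frac1n\sum_{j\le n}\mathbf E\big[\psi_j^2;|\psi_j|>M\,\big|\,\omega\big],$$
then let $n\to\infty$ and $M\to\infty$.

Reversing the order of increments preserves Brownian motion. Also $\max_{j\le n}|U^j\chi|/\sqrt n\to0$ almost surely, because $\chi\in L^2$. Thus, for almost every $\omega$,
$$\big(n^{-1/2}x_{T_{\lfloor nw\rfloor}}\big)_{w\ge0}\Rightarrow\sigma Z.\tag{S13}$$
This also holds for the uniform initial density. Indeed, $\|P_{1,k}(1-h_1)\|_1\to0$ by $(*)$, while any fixed number $k$ of blocks contributes a bounded displacement.

Since $N_t$ depends only on the noise, Eqs. (S5), (S13) and Lemma 3 prove Theorem 1. ∎

## 5. Random maps at and near the transition

We prove the four parts of Theorem 2.

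*Part 1.* Donsker's theorem gives $\Lambda_t/\sqrt t\Rightarrow v\max_{w\le1}\tilde Z(w)$, which has the law of $v|Z(1)|$. Doob's inequality bounds the second moments, so the means converge too. Now apply Eq. (4).

*Part 2.* For $n\le n'$,
$$\langle(x_{T_{n'}}-x_{T_n})^2\rangle=Y_{n'}-Y_n-\sum_{1\le i\le j\le n<k\le n'}d_{ijk}.$$
The last sum has modulus at most $C_M+\sum_{i=1}^nD_i$. For $n=N_{t_a}$ and $n'=N_{t+t_a}$, its mean is therefore $o(\sqrt{t+t_a})$, as in Lemma 3. By (S5), passing from overflow times to the actual times costs $O((t+t_a)^{1/4})$. Part 1 gives the claim.

*Part 3.* Lemma 3 and Donsker's theorem give
$$\big(t^{-1/2}N_{\lfloor tw\rfloor}\big)_{w\ge0}\Rightarrow\Big(\frac v\mu\max_{y\le w}\tilde Z(y)\Big)_{w\ge0}.$$
This process depends only on the noise, whereas the conditional limit law in (S13) does not depend on it. By bounded convergence, the two processes converge jointly to independent limits. Both limits are continuous, so we may compose them, taking $n=\lfloor\sqrt t\rfloor$. Equation (S5) completes the proof.

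*Part 4.* We check that (S11) holds uniformly under $\mathbb P_n$ for large $n$.

Condition (S3) persists with $c/2$ in place of $c$. The proofs of the moment bounds for $W$ and of (S4) made no other use of the sign of $\lambda$, so those bounds are uniform.

If $\lambda_n<0$, a block may be infinite. For such a block put $G(u)=u$ and $B=\beta=1$. We still take an infinite independent sequence of blocks, and recover the noise by concatenating them up to the first infinite one. Define $Y_k$ and $S_{T_k}$ for all $k$ by the sums in Sec. 3. All pathwise estimates in Lemma 3 then remain valid.

Under $\mathbb P$ we have $\tau<\infty$ almost surely, so the block laws converge in total variation. Decrease $s$ if necessary. By (S2) and (S4), the variables $\beta^{-s}$, $B^2\Theta^s$, $W$ and $\ln G'(0)$ are then uniformly integrable. This has three consequences:

- The strict inequality (S8) and a positive lower bound on $p_0$ persist. Hence Lemma 2 and the bound $\mathbb E_n|d_{ijk}|\le C\theta^{k-i}$ are uniform.
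- Each $d_{ijk}$ is uniformly integrable, since $|d_{ijk}|\le B_jB_k$. Hence one truncation level $M$ serves for all large $n$ in Lemma 3.
- The constants in (S10) satisfy $\sigma_n^2\to\sigma^2$ and $\mu_n\to\mu$.

For each $\varepsilon>0$, all sufficiently large $n$ and all $t$, we thus have
$$\mathbb E_n|Q_t-\kappa\Lambda_t|\le\varepsilon\,\mathbb E_n\Lambda_t+C_\varepsilon.$$

Uniform integrability of $\ln^2a$ gives convergence of the variances and Lindeberg's condition. Donsker's theorem for triangular arrays and Doob's inequality then yield
$$\frac{\mathbb E_n\Lambda_{t_n}}{v\sqrt{t_n}}\to\mathbb E\max_{w\le1}(Z(w)+zw)=\int_0^1\mathbb E(Z(w)+zw)^+\,\frac{dw}w=\Psi(z).$$
The first equality is the Brownian limit of the Kac–Spitzer identity [19],
$$\mathbb E\Lambda_t=\sum_{j=1}^t\frac{\mathbb ES_j^+}{j},\tag{S14}$$
which holds for any random walk with integrable steps. ∎

## 6. Random map with dichotomic distribution of slopes

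For linear branches, the overflow times are the strict record times of $S_t$, and $G(u)=Bu$. For slopes $4$ and $1/2$ we have $B\in\{2,4\}$. An overflow at time $j$ has $B=4$ exactly when $a_j=4$ and $S_{j-1}=\Lambda_{j-1}$.

Suppose that the fractional part of $x$ is uniform and independent of $\lfloor x\rfloor$. Both overflow maps preserve this property. Slope $2$ leaves $\lfloor x\rfloor$ unchanged. Slope $4$ changes it by $0,1,-1,0$ on the four quarters of the unit interval, which is an independent centred step of variance $\frac12$. This proves Eq. (2).

Let $\vartheta$ be the first time at which $S_t=-\ln2$. Reversing the increments gives $\mathbb P(S_j=\Lambda_j)=\mathbb P(\vartheta>j)$. Hence
$$\mathbb E\langle\lfloor x_t\rfloor^2\rangle=\frac{1-p}2\sum_{j=0}^{t-1}\mathbb P(\vartheta>j).$$
Conditioning on the first step shows that $\phi(z)=\mathbb E[z^\vartheta;\vartheta<\infty]$ is the smallest nonnegative solution of $\phi=z[p+(1-p)\phi^3]$.

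- For $p<2/3$, we obtain $\mathbb P(\vartheta=\infty)=1-\phi(1)=\frac12\big(3-\sqrt{(1+3p)/(1-p)}\big)$.
- For $p>2/3$, we obtain $\mathbb E\vartheta=1/(3p-2)$.
- For $p=2/3$, we have $1-\phi(z)\simeq\sqrt{1-z}$ as $z\uparrow1$. Karamata's Tauberian theorem gives $\sum_{j<t}\mathbb P(\vartheta>j)\simeq2\sqrt{t/\pi}$.

This proves Eq. (3). Since $|x_t-x_0-\lfloor x_t\rfloor|<1$, we get $K=1/(3\sqrt\pi)$ at $p=2/3$. With $v=\sqrt2\ln2$, it follows that $\kappa=1/(6\ln2)$.

## 7. Random map with arbitrary distribution of slopes

We prove Theorem 3. Sufficiency of (6) is part 1 of Theorem 2.

If $a\le2$ almost surely, then $[0,1)$ is invariant and $Q_t\le1$. If $\mathbb Ea^2=\infty$, the first displacement has infinite second moment. Restricting $a_2,\dots,a_t$ to a bounded set of positive probability then shows that $\mathbb EQ_t=\infty$ for every $t\ge1$. We may therefore assume the first two conditions in (6).

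Let $-\infty\le\lambda<0$. Then $\mathbb Ea^q<1$ for some $q\in(0,1]$. Before $\tau$ we have $S_t\le0$ and $r_t\le e^{qS_t}$, so $\mathbb EW<\infty$. Equation (S4) gives $\mathbb E[B^2;\tau<\infty]<\infty$. Since $S_t\to-\infty$, the total number $N_\infty$ of overflows is geometric. Given this number, the $B_k$ are independent copies of $B$ conditioned on $\tau<\infty$. The bound $|x_t-x_0|\le\frac12+\frac12\sum_{k\le N_\infty}B_k$ shows that $\mathbb EQ_t$ is bounded.

For $\lambda\ge0$, Theorem 1 gives $\mathbb EQ_t\simeq\kappa\,\mathbb E\Lambda_t$. If $\lambda>0$, then (S14) and the law of large numbers give $\mathbb E\Lambda_t\simeq\lambda t$.

Let $\lambda=0$ and $\mathbb E\ln^2a=\infty$. Replace each increment on the event $\{|\ln a|>M\}$ by its conditional mean on that event. The new increments are centred, with finite variance $v_M^2$ that tends to infinity with $M$. As $\Lambda_t$ is convex in the increments, Jensen's inequality gives
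$$\liminf_{t\to\infty}\mathbb E\Lambda_t/\sqrt t\ge v_M\sqrt{2/\pi}\quad\text{for every }M.$$
Hence $\mathbb EQ_t/\sqrt t\to\infty$. This completes the proof that (6) is necessary.

Finally, assume $\lambda=0$ and the stated lower tail. The upper tail of $\ln a$ is exponentially small, so $S_j/j^\alpha$ converges to a nondegenerate centred stable law of index $1/\alpha$. In the stable limit theorem, absolute moments of order below the index also converge [20]. Thus $\mathbb ES_j^+=\frac12\mathbb E|S_j|\simeq c'j^\alpha$ with $c'>0$. Equation (S14) gives $\mathbb EQ_t\simeq(\kappa c'/\alpha)\,t^\alpha$. ∎
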